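\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}

\title{A Short Proof of the Approximate Core Theorem\\ for Packing Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider choosing indivisible public goods subject to $K$ packing constraints, for agents with additive utilities. The main theorem of Fain, Munagala, and Shah (2018) states that if all capacities are $\omega(\log K/\delta^2)$, then a $(\delta,\alpha)$-core outcome can be computed in polynomial time, where $\alpha$ is $\delta^{-4}$ times a logarithm of parameters of the instance. Their proof rounds a mixture of two fractional solutions and tracks the agents harmed by the rounding across several scales of utility.

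We give a short and elementary proof. We subtract an exponential penalty from the smooth Nash welfare, and add or delete one element at a time, ignoring the constraints. A single inequality shows that a local optimum is both feasible and approximately in the core. The algorithm is deterministic and achieves $\alpha=2+2\delta$, which answers the question of whether $\alpha$ can be a constant. Using harmonic numbers in place of the logarithm improves this to $1+\delta$, and no constant below $1$ is possible.
\end{abstract}

\section{Introduction}

A public good, once chosen, is available to everyone. Suppose a town must select projects under limits on money, land, and staff. If three fifths of the residents want roads and the rest want parks, counting votes may spend everything on roads. The \emph{core} rules this out: it asks that no group be able to do better after its utility is discounted by its share of the population. For indivisible projects the core can be empty, so one looks for approximations. Fain, Munagala, and Shah~\cite{FMS} found these for matroid, matching, and packing constraints. The first two results use local search. The third, their main technical theorem, has a much longer proof by different methods. We show that it too follows from local search.

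\subsection{Public Goods Model}

We use the model of~\cite{FMS}. The agents are $N=[n]$ and the elements are $W=[m]$. Agent $i$ has utility $u_{ij}\in[0,1]$ for element $j$. (In~\cite{FMS} utilities are scaled so that $\max_j u_{ij}=1$; we need only the upper bound.) We identify subsets of $W$ with their indicator vectors. For $\bh\in[0,1]^m$ we write $u_i(\bh)=\sum_j u_{ij}h_j$, and we extend any other weights on elements linearly in the same way.

There are $K$ \emph{packing constraints} $\sum_j a_{kj}h_j\le b_k$, with $a_{kj}\in[0,1]$ and $b_k>0$. A vector $\bh\in[0,1]^m$ satisfying them is \emph{feasible}, and a feasible set is an \emph{outcome}.

\subsection{Core and Approximate Core Outcomes}

\begin{definition}[\cite{FMS}]\label{def:core}
An outcome $\bc$ is a \textbf{$(\delta,\alpha)$-core outcome} unless some coalition $S\subseteq N$ and outcome $\bh$ satisfy
\[
\frac{|S|}{n}\,u_i(\bh)\ \ge\ (1+\delta)\,u_i(\bc)+\alpha\qquad\text{for all } i\in S,
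\]
with strict inequality for some $i\in S$.
\end{definition}

\subsection{Prior Work: The Packing Theorem}

Fix $\delta\in(0,1)$ and suppose $b_k=\omega(\log K/\delta^2)$ for all $k$. Theorems~3 and~5 of~\cite{FMS} give, in polynomial time, a $(\delta,\alpha)$-core outcome with
\begin{equation}\label{eq:old}
\alpha=O\!\left(\frac1{\delta^4}\log\frac{R\cdot\log^*V_{\max}}{\delta}\right).
\end{equation}
Here $V_{\max}$ is the largest utility of an agent for an outcome, and $R$ is the ``maximally proportionally fair value'' of the instance. It is at most the minimum of $V_{\max}$, $n$, and the width $\max_k\sum_j a_{kj}/b_k$. As usual, the logarithm in~\eqref{eq:old} is read as being at least $1$.

The proof computes an approximate fractional core solution by the ellipsoid method and a second fractional solution by linear programming, mixes them, and rounds at random. It then divides the agents into groups along an iterated logarithmic scale, bounds the number of harmed agents in each group by a tailored Chernoff bound, and ends with a case analysis over coalitions. We know of no other proof in the literature. Whether $\alpha=O(1)$ is attainable, even existentially, is left open in~\cite[Section~6]{FMS}.

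\subsection{Our Results}

We prove the following stronger statement.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$, and suppose $b_k\ge 100\ln(3K)/\delta^2$ for all $k\in[K]$. Then a $(\delta,2+2\delta)$-core outcome exists, and one can be computed deterministically in time polynomial in the input size and $1/\delta$. The guarantee holds even if coalitions may deviate to feasible fractional vectors.
\end{theorem}

Since $2+2\delta<4$, and $\ln(3K)\le3\ln K$ for $K\ge2$, this contains the packing theorem of~\cite{FMS}.\footnote{For $K=1$ we have $\log K=0$, and the hypothesis of~\cite{FMS} is naturally read as $b_1=\omega(1/\delta^2)$. Theorem~\ref{thm:main} gives~\eqref{eq:old} even if it is read as no restriction. Put $B=100\ln 3/\delta^2$, discard the elements with $a_{1j}>b_1/B$, multiply the constraint by $B/b_1$, and apply the theorem. An outcome contains fewer than $B$ discarded elements, so the result is a $(\delta,2+2\delta+B)$-core outcome of the original instance.} The whole proof is in Sections~\ref{sec:prelude} and~\ref{sec:packing}. It solves no convex or linear program, uses no probability, treats all agents alike, and relies on no outside result.

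Section~\ref{sec:harmonic}, which is not needed for Theorem~\ref{thm:main}, sharpens the constant by a small change of objective. The same change settles the question in~\cite{FMS} about the $(0,1)$-core for matroids.

\begin{theorem}\label{thm:sharp}
In Theorem~\ref{thm:main}, $2+2\delta$ can be replaced by $1+\delta$. If instead the outcomes are the bases of a matroid, then a $(0,1)$-core outcome exists, and for $\epsilon>0$ a $(0,1+\epsilon)$-core outcome can be computed in time polynomial in the input size and $1/\epsilon$, given an independence oracle.
\end{theorem}

\subsection{Related Work}

\paragraph{Local Search and Nash Welfare.}
The closest work is the matroid analysis in~\cite[Section~3]{FMS}. From it we take the smooth Nash welfare objective, also studied in~\cite{FSTW}, and the two observations that we reprove in Section~\ref{sec:prelude}. That analysis resembles the one for local search in proportional approval voting~\cite{Aziz}. Mavrov, Munagala, and Shen~\cite{MMS} maximize the same objective over feasible committees to approximate a different notion, the restrained core.

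\paragraph{Penalties and Prices.}
Kelly, Maulloo, and Tan~\cite{KMT} subtract congestion penalties from a sum of logarithmic utilities for divisible bandwidth, and read the derivatives of the penalties as prices. Exponential penalties are standard in fractional packing~\cite{PST}. Awerbuch, Azar, and Plotkin~\cite{AAP} use exponential prices for integral routing with logarithmically large capacities, and obtain feasibility because a nearly full resource is too expensive to use. Our contribution is to combine these known devices with the local search analysis of the core.

\paragraph{Fairness on Endowments.}
In another version of the core, a coalition has its budget scaled down instead of its utility. Becker, Greger, and Peters~\cite{BGP} proved that this core is nonempty in approval-based committee elections, using an objective called harmonic entropy. Skowron~\cite{Skowron} extended their method to additive utilities and a single budget with unequal costs, with additive error one. As we do, he optimizes a penalized objective over all subsets and deduces feasibility from deletions. His penalty is linear, and his objective involves an inner optimization over payments.

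\section{Prelude: Nash Social Welfare}\label{sec:prelude}

One inequality handles all coalitions at once.

\begin{lemma}\label{lem:cert}
Let $\ell>0$ and $\delta\ge0$. An outcome $\bc$ is a $(\delta,(1+\delta)\ell)$-core outcome if every allowed deviation $\bh$ satisfies
\[
\frac1n\sum_{i\in N}\frac{u_i(\bh)}{u_i(\bc)+\ell}\le1+\delta .
\]
\end{lemma}
\begin{proof}
If $S$ and $\bh$ are as in Definition~\ref{def:core}, then each term with $i\in S$ is at least $(1+\delta)n/|S|$, and one is larger. The sum therefore exceeds $(1+\delta)n$.
\end{proof}

The \emph{smooth Nash welfare} of a set $\bc\subseteq W$, feasible or not, is
\[
F(\bc)=\frac1n\sum_{i\in N}\ln\bigl(1+u_i(\bc)\bigr).
\]
Fix $\bc$. To \emph{flip} element $j$ is to add it if $j\notin\bc$ and to delete it if $j\in\bc$. Call the resulting set $\bc\oplus j$, and let $\sigma_j=1$ for an addition and $\sigma_j=-1$ for a deletion. With the convention $0/0=0$, define the \emph{value} of $j$ as
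\[
w_j=\frac1n\sum_{i\in N}\frac{u_{ij}}{u_i(\bc)}\quad\text{if }j\in\bc,
\qquad\qquad
w_j=\frac1n\sum_{i\in N}\frac{u_{ij}}{u_i(\bc)+2}\quad\text{if }j\notin\bc.
\]

\begin{lemma}\label{lem:value}
For all $\bh\in[0,1]^m$ and $j\in W$,
\[
w(\bc)\le1,\qquad
\frac1n\sum_{i\in N}\frac{u_i(\bh)}{u_i(\bc)+2}\le w(\bh),\qquad
F(\bc\oplus j)-F(\bc)\ge\sigma_jw_j .
\]
\end{lemma}
\begin{proof}
The first two claims are immediate from the definition. For the third, $\ln y-\ln x\ge(y-x)/y$ shows that the logarithm of agent $i$ changes by at least $\sigma_ju_{ij}/(1+u_i(\bc)+\sigma_ju_{ij})$. The denominator is at most $u_i(\bc)+2$ when $\sigma_j=1$, and at least $u_i(\bc)$ when $\sigma_j=-1$.
\end{proof}

\section{General Packing Constraints}\label{sec:packing}

\subsection{Proof Idea}

By Lemmas~\ref{lem:cert} and~\ref{lem:value}, it is enough to find a feasible set $\bc$ whose values satisfy $w(\bh)\le1+\delta$ for all feasible $\bh$. Maximizing $F$ over feasible sets does not work, even for one constraint~\cite[Example~3]{FMS}. Once the budget is exhausted, a cheap element wanted by a minority can enter only by evicting an expensive one.

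We therefore replace each constraint by a price that rises steeply as its capacity is approached. At a local optimum, chosen elements are worth roughly their price or more, and the others roughly their price or less. The total value of $\bc$ is at most $1$, so $\bc$ cannot afford to violate a constraint. Constraints that are far from tight have negligible prices, so no feasible $\bh$ costs much more than $\bc$. Hence no feasible $\bh$ is worth much more than $\bc$.

\subsection{Algorithm}

Let $\gamma=\delta/10$ and $\lambda=\ln(3K)/\gamma$. The hypothesis of Theorem~\ref{thm:main} says exactly that $\lambda/b_k\le\gamma$ for all $k$. Define the \emph{slack} and \emph{price} of constraint $k$, and the objective, by
\[
s_k(\bc)=1-\sum_{j\in\bc}\frac{a_{kj}}{b_k},\qquad
p_k(\bc)=2e^{-\lambda s_k(\bc)},\qquad
\Phi(\bc)=F(\bc)-\frac1\lambda\sum_{k}p_k(\bc).
\]
\begin{enumerate}
\item Set $\bc=\emptyset$.
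\item While some $j\in W$ has $\Phi(\bc\oplus j)-\Phi(\bc)>\gamma/m$, replace $\bc$ by $\bc\oplus j$.
\item Return $\bc$.
\end{enumerate}

\subsection{Analysis}\label{sec:analysis}

Since $\Phi(\emptyset)=-2Ke^{-\lambda}/\lambda\ge-1$ and $\Phi\le\ln(1+m)$, the search stops after at most $(m/\gamma)(1+\ln(1+m))$ flips. It therefore runs in polynomial time.\footnote{Exact arithmetic is not needed. Estimate each gain to within $\gamma/(4m)$, and flip when the estimate exceeds $3\gamma/(4m)$. Every flip then gains at least $\gamma/(2m)$, and at termination no flip gains more than $\gamma/m$, which is all we use. The exponents $-\lambda s_k$ lie in $[-\lambda,\gamma m]$, so polynomially many bits suffice.}

Let $\bc$ be the returned set, and evaluate $w_j,\sigma_j,s_k,p_k$ at $\bc$. Give element $j$ the price $\pi_j=\sum_kp_ka_{kj}/b_k$, and let $P=\sum_kp_k$. Then
\begin{equation}\label{eq:price}
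\pi(\bc)=\sum_kp_k(1-s_k),\qquad\text{and}\qquad \pi(\bh)\le P\ \text{ for every feasible }\bh.
\end{equation}

\paragraph{Local Optimality.}
Flipping $j$ multiplies $p_k$ by $e^z$, where $z=\sigma_j\lambda a_{kj}/b_k$. As $|z|\le\gamma<1$, we have $e^z-1\le z+z^2\le z+\gamma|z|$. So the penalty $\frac1\lambda\sum_kp_k$ changes by at most $(\sigma_j+\gamma)\pi_j$, while $F$ changes by at least $\sigma_jw_j$. Because the search has stopped,
\[
\sigma_j(w_j-\pi_j)\le\gamma\pi_j+\gamma/m\qquad\text{for all }j\in W.
\]
Take any $\bh\in[0,1]^m$, multiply this by $|h_j-c_j|$, and sum over $j$. Using $\sigma_j|h_j-c_j|=h_j-c_j$, $|h_j-c_j|\le\min(1,h_j+c_j)$, and $w(\bc)\le1$, we obtain
\begin{equation}\label{eq:key}
w(\bh)\ \le\ 1+\pi(\bh)-\pi(\bc)+\gamma\bigl(\pi(\bh)+\pi(\bc)+1\bigr).
\end{equation}

\paragraph{Feasibility.}
Setting $\bh=\mathbf 0$ in~\eqref{eq:key} gives $\pi(\bc)\le(1+\gamma)/(1-\gamma)<2$. Every term $p_k(1-s_k)$ of $\pi(\bc)$ is nonnegative, and a term with $s_k<0$ would exceed $2$. Hence $\bc$ is feasible.

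\paragraph{Approximate Core.}
If $s_k\le\gamma$, then $p_ks_k\le\gamma p_k$. If $s_k>\gamma$, then $p_ks_k\le2\gamma e^{-\lambda\gamma}\le\gamma/K$, because $se^{-\lambda s}$ decreases for $s\ge1/\lambda$, and $\gamma\ge1/\lambda$. Thus, by~\eqref{eq:price},
\begin{equation}\label{eq:slack}
P-\pi(\bc)=\sum_kp_ks_k\le\gamma(P+1).
\end{equation}
In particular $P<(2+\gamma)/(1-\gamma)<3$. For feasible $\bh$, substituting $\pi(\bh)\le P$ and~\eqref{eq:slack} into~\eqref{eq:key} gives
\[
w(\bh)\ \le\ 1+\gamma(P+1)+\gamma\bigl(P+\pi(\bc)+1\bigr)\ <\ 1+4\gamma+6\gamma\ =\ 1+\delta .
\]
By Lemma~\ref{lem:value} and Lemma~\ref{lem:cert} with $\ell=2$, the set $\bc$ is a $(\delta,2+2\delta)$-core outcome, even against fractional deviations. This proves Theorem~\ref{thm:main}.\qed

\section{Sharper Additive Guarantees}\label{sec:harmonic}

We now prove Theorem~\ref{thm:sharp}. For $x>-1$, let
\[
H(x)=\sum_{t\ge1}\Bigl(\frac1t-\frac1{t+x}\Bigr).
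\]
This is the usual extension of the harmonic numbers, which Lu et al.~\cite{Lu} used to generalize proportional approval voting. It is increasing and concave, with $H(0)=0$ and $H(x+1)-H(x)=1/(x+1)$. In this section we redefine $F(\bc)=\frac1n\sum_iH(u_i(\bc))$, so that $0\le F\le1+\ln m$. For $x\in[0,m]$, truncating the series after $T$ terms changes it by at most $m/T$. Hence $F$ can be evaluated to inverse polynomial precision in polynomial time.

The next estimate compares $H$ with its chords. The same device appears for harmonic entropy in~\cite[Lemma~1]{Skowron}.

\begin{lemma}\label{lem:H}
If $y,z\in[0,1]$ and $x\ge z$, then $H(x+y-z)-H(x)\ge\frac{y}{x+1}-\frac zx$, where $0/0=0$.
\end{lemma}
\begin{proof}
If $y\ge z$, concavity on $[x,x+1]$ bounds the left side below by $(y-z)/(x+1)$. If $y<z$, then $x>0$, and concavity on $[x-1,x]$ bounds it below by $(y-z)/x$. Each bound is at least the right side.
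\end{proof}

\paragraph{Packing Constraints.}
Replace $u_i(\bc)+2$ by $u_i(\bc)+1$ in the definition of $w_j$ and in Lemma~\ref{lem:value}. That lemma remains true, by Lemma~\ref{lem:H} with $y=0$ or $z=0$. Section~\ref{sec:analysis} uses nothing else about $F$ except its range and computability, so it again gives a feasible $\bc$ with $w(\bh)<1+\delta$ for all feasible $\bh$. Lemma~\ref{lem:cert} with $\ell=1$ shows that $\bc$ is a $(\delta,1+\delta)$-core outcome.

\paragraph{Matroid Constraints.}
Here we run the swap argument of~\cite[Section~3]{FMS} with the new $F$. Let $\epsilon\ge0$ and $\eta=\epsilon/(m+1)$. Take a basis $\bc$ such that no basis obtained from it by one swap increases $F$ by more than $\eta/m$. For $\epsilon=0$ a maximizer of $F$ will do, and for $\epsilon>0$ local search finds such a basis in polynomial time.

Let $\bh$ be any basis. By Brualdi's exchange theorem~\cite{Brualdi}, there is a bijection $f:\bc\to\bh$, fixing each element of $\bc\cap\bh$, such that $(\bc\setminus\{j\})\cup\{f(j)\}$ is a basis for every $j\in\bc$. Lemma~\ref{lem:H} with $x=u_i(\bc)$, $y=u_{if(j)}$, and $z=u_{ij}$ gives
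\[
\eta\ \ge\ \sum_{j\in\bc}\Bigl(F\bigl((\bc\setminus\{j\})\cup\{f(j)\}\bigr)-F(\bc)\Bigr)\ \ge\ \frac1n\sum_{i\in N}\frac{u_i(\bh)}{u_i(\bc)+1}-1 .
\]
By Lemma~\ref{lem:cert}, $\bc$ is an $(\eta,1+\eta)$-core outcome. Since $\eta(u_i(\bc)+1)\le\epsilon$ for all $i$, it is also a $(0,1+\epsilon)$-core outcome. This proves Theorem~\ref{thm:sharp}.\qed

\paragraph{Lower Bound.}
For matroids, the constant $1$ is optimal by~\cite[Lemma~2]{FMS}. The same barrier holds for packing constraints, however large the capacities are.

\begin{lemma}
Let $\delta\ge0$ and $0\le\alpha<1$. For every sufficiently large integer $B$, some instance with the single constraint $\sum_jh_j\le B$ has no $(\delta,\alpha)$-core outcome.
\end{lemma}
\begin{proof}
Take $B+1$ agents and $B+1$ disjoint blocks of $B$ elements. Agent $i$ has utility $1$ for each element of block $i$, and $0$ for the rest. Any outcome misses some block. The owner of that block has utility $0$, and by choosing her block she obtains scaled utility $B/(B+1)>\alpha$.
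\end{proof}

\section{Conclusion}

Once packing constraints are replaced by exponential prices, single additions and deletions suffice to reach an approximate core outcome, and the additive error no longer depends on the instance. Two questions remain. For packing constraints, can the additive term $1+\delta$ be lowered to exactly $1$? And does a $(0,1)$-core outcome always exist for matchings, as asked in~\cite{FMS}? Matchings have unit capacities, so our penalty does not apply to them.

\end{document}
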